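\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bb}{\mathrm{b}}

\title{A short proof of Bohr's formula for Schr\"odinger operators\\
on unbounded fractal spaces, and its range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Bohr's formula for the eigenvalue counting function of $-\Delta+V$ on
a space glued from copies of one compact cell, by counting a single set in two
ways. The formula was stated in this setting by Chen, Molchanov, and Teplyaev.
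Their statement lacks a growth condition on $V$ and is false without one, both
on the half-line and on the infinite Sierpinski gasket. Under their hypotheses
alone we prove an error estimate. It yields the formula under a condition which
is necessary and sufficient for the formula to hold however the cells are
glued, and which is satisfied by the potentials in their applications.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper gives a short proof of Bohr's formula for Schr\"odinger operators
$-\Delta+V$ on unbounded spaces with a cellular decomposition, such as infinite
Sierpinski gaskets and other fractafolds. The setting and the formula are due
to Chen, Molchanov, and Teplyaev \cite{CMT}, whose arXiv numbering we follow.
Their main result, \cite[Theorem 2.11]{CMT}, cannot be proved exactly as it is
printed, because it has counterexamples. We determine the missing hypothesis
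and prove the theorem whenever that hypothesis holds.

We begin with what is known on smooth spaces of dimension $d$. Suppose that
$V\to+\infty$ at infinity. Let $N(\lambda)$ count the eigenvalues up to
$\lambda$, and let $F(\lambda)$ be the volume of $\{V\le\lambda\}$. Bohr's
formula reads
\begin{equation}\label{eq:classical}
N(\lambda)\sim(2\pi)^{-d}\omega_d\int(\lambda-V(x))_+^{d/2}\,dx
\qquad(\lambda\to\infty),
\end{equation}
where $\omega_d$ is the volume of the Euclidean unit ball.
\begin{enumerate}[label=\Roman*.]
\item On $\mathbb{R}^d$ the classical method is Dirichlet--Neumann bracketing
on cubes \cite[\S XIII.15]{RS}. Rozenblum \cite{Roz} proved
\eqref{eq:classical} under weak regularity conditions together with the
doubling condition $F(2\lambda)\le CF(\lambda)$. Dai and Yan \cite{DY} treated
manifolds of bounded geometry, also under doubling, by heat kernel asymptotics
and a Tauberian theorem.
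\item Without doubling the formula may hold or fail. Holt and Molchanov
\cite{HM} give both sufficient conditions and counterexamples in dimension one.
Braverman, Dai, and Yan \cite{BDY} give a criterion on complete manifolds. They
show in particular that, for $V=c(\log|x|)^p$ at infinity on
$\mathbb{R}\times S^1$ with $c>0$ small, \eqref{eq:classical} holds if $p>1$
and fails if $0<p\le1$.
\end{enumerate}

On a fractal, the power $\lambda^{d/2}$ is replaced by the leading term
$W(\lambda)$ of the counting function of one cell, which may contain a
discontinuous log-periodic factor \cite{KL}. The only earlier argument that we
know in this setting is the one in \cite[\S\S3--4]{CMT}. It shows that $W$ is
monotone, brackets Bohr's integral between two auxiliary integrals, and
compares these by a layer-cake formula involving the generalized inverse of
$W$. It leaves the sum of the remainders of the individual cells unestimated,
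and that is where a growth condition is needed.

We keep from \cite{CMT} the bracketing of the operator and the use of
distribution functions. All the later steps are replaced by one interchange of
a sum and an integral. The underlying fact, that the counting function of a sum
of two independent energies is a convolution, is standard; Bohr's integral is
written as such a convolution in \cite{DY}, for instance. Our point is that the
two factors of the convolution can be approximated one after the other, with
nothing required of $W$ except its order of magnitude. The whole proof is in
Section \ref{sec:proof}.

\section{Main results}\label{sec:main}

\subsection{Spectral asymptotics of $-\Delta+V$}

Let $K$ be a compact set with a Borel probability measure $\mu$ and a
distinguished $\mu$-null boundary $\partial K$. On $L^2(K,\mu)$ we are given a
Neumann and a Dirichlet Laplacian, $0\le-\Delta_K^\vee\le-\Delta_K^\wedge$,
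both self-adjoint with compact resolvent. Inequalities between operators are
meant in the sense of quadratic forms. For $\bb\in\{\wedge,\vee\}$ let
$\lambda_1^\bb\le\lambda_2^\bb\le\cdots$ be the eigenvalues of
$-\Delta_K^\bb$, and put
\[
n^\bb(\lambda):=\#\{j:\lambda_j^\bb\le\lambda\}.
\]

\begin{assumption}[Weyl asymptotics on one cell]\label{ass:Weyl}
There are $d_s>0$ and a Borel function $G$ on $\mathbb{R}$, with
$0<\inf G\le\sup G<\infty$, such that $n^\bb(\lambda)\sim W(\lambda)$ as
$\lambda\to\infty$ for both values of $\bb$. Here
\[
W(\lambda):=\lambda^{d_s/2}\,G\bigl(\tfrac12\log\lambda\bigr)\quad(\lambda>0),
\qquad W(\lambda):=0\quad(\lambda\le0).
\]
\end{assumption}

Let $K_\infty=\bigcup_\alpha K_\alpha$ be a countably infinite union of copies
of $K$ which meet only along their boundaries. Let $\mu_\infty$ be the measure
that restricts to $\mu$ on every cell. On
$L^2(K_\infty,\mu_\infty)=\bigoplus_\alpha L^2(K_\alpha)$ we have the decoupled
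Laplacians $\Delta^\bb:=\bigoplus_\alpha\Delta^\bb_{K_\alpha}$.

The potential $V\ge0$ is measurable and bounded on each cell. Put
$v_\alpha^\wedge:=\sup_{K_\alpha}V$ and $v_\alpha^\vee:=\inf_{K_\alpha}V$, and
let $V^\bb$ be the step function equal to $v_\alpha^\bb$ almost everywhere on
$K_\alpha$. Since cells have mass one, the distribution functions of $V$ and
$V^\bb$ are
\[
F(\lambda):=\mu_\infty\{V\le\lambda\},\qquad
F^\bb(\lambda):=\#\{\alpha:v_\alpha^\bb\le\lambda\}.
\]
They vanish for $\lambda<0$ and satisfy $F^\wedge\le F\le F^\vee$. Moreover
$F(\lambda)\to\mu_\infty(K_\infty)=\infty$.

\begin{assumption}\label{ass:sa}
The Laplacian $-\Delta$ is a self-adjoint operator on
$L^2(K_\infty,\mu_\infty)$ with
\begin{equation}\label{eq:gluing}
-\Delta^\vee\le-\Delta\le-\Delta^\wedge,
\end{equation}
and $F^\vee(\lambda)<\infty$ for every $\lambda$.
\end{assumption}

\begin{assumption}\label{ass:V}
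$F^\vee(\lambda)/F^\wedge(\lambda)\to1$ as $\lambda\to\infty$.
\end{assumption}

These are the hypotheses of \cite[Theorem 2.11]{CMT}, namely Assumptions 2.2,
2.5, and 2.8 of that paper, except that we do not ask $G$ to be periodic or
c\`adl\`ag. We have made two conventions explicit. Inequality
\eqref{eq:gluing} is what ties $\Delta$ to the cells, and it is used in
\cite[\S3.1]{CMT}. The finiteness of $F^\vee$ expresses that $V\to+\infty$ at
infinity, and Assumption \ref{ass:V} is meaningless without it.

The form sum $-\Delta+V$ has discrete spectrum by Lemma \ref{lem:bracket}
below. Let $N(\lambda)$ be the number of its eigenvalues not exceeding
$\lambda$, with multiplicity. Bohr's asymptotic function is
\[
g(\lambda):=\int_{K_\infty}W(\lambda-V(x))\,\mu_\infty(dx).
\]

\begin{theorem}[Bohr's formula]\label{thm:Bohr}
Let Assumptions \ref{ass:Weyl}, \ref{ass:sa}, and \ref{ass:V} hold. For every
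$\varepsilon>0$ there is $C_\varepsilon$ such that, for all large $\lambda$,
\begin{equation}\label{eq:error}
|N(\lambda)-g(\lambda)|\le\varepsilon\,g(\lambda)+C_\varepsilon F(\lambda).
\end{equation}
Consequently $N(\lambda)/g(\lambda)\to1$, provided that
\begin{equation}\label{eq:B}
F(\lambda)=o(g(\lambda))\qquad(\lambda\to\infty).\tag{B}
\end{equation}
Condition \eqref{eq:B} holds in particular if $F(2\lambda)=O(F(\lambda))$.
\end{theorem}

Condition \eqref{eq:B} says that the mean of $(\lambda-V)^{d_s/2}$ over the
classically allowed region $\{V\le\lambda\}$ tends to infinity.

The starting point of the proof also gives the other result in the title of
\cite{CMT}, their Theorem 2.10. We write $f\asymp h$ if $f/h$ lies between two
positive constants for large arguments.

\begin{theorem}[Spectral dimension]\label{thm:dim}
Let Assumption \ref{ass:sa} hold. Suppose that
$n^\bb(\lambda)\asymp\lambda^{d_s/2}$ for both values of $\bb$, and that
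$F^\vee(2\lambda)=O(F^\wedge(\lambda))$. Then
$N(\lambda)\asymp\lambda^{d_s/2}F(\lambda)$.
\end{theorem}

\subsection{Sharpness of the growth condition}

The assertion of \cite[Theorem 2.11]{CMT} is that $N/g\to1$ without
\eqref{eq:B}. The next two theorems show that \eqref{eq:B} can be neither
omitted nor weakened.

\begin{theorem}[Failure without a growth condition]\label{thm:counter}
Let $K_\infty$ be the half-line or an infinite blow-up of the Sierpinski
gasket, with its standard cells and Laplacian. There is a locally bounded
$V\ge0$, tending to $+\infty$ at infinity, for which Assumptions
\ref{ass:Weyl}, \ref{ass:sa}, and \ref{ass:V} hold with $G$ periodic and
c\`adl\`ag, and yet $\liminf_{\lambda\to\infty}N(\lambda)/g(\lambda)=0$.
\end{theorem}

The cylinder $\mathbb{R}\times S^1$ can be cut into congruent cells, so a
counterexample can also be read off from the result of \cite{BDY} quoted in
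item II. Ours is elementary and includes the fractal case.

\begin{theorem}[Necessity]\label{thm:nec}
Let Assumptions \ref{ass:Weyl} and \ref{ass:V} hold, with $F^\vee$ finite.
Suppose that $\lambda_1^\vee=0<\lambda_1^\wedge$, as is the case for cubes and
gaskets. Then $N/g\to1$ for every self-adjoint $\Delta$ satisfying
\eqref{eq:gluing} if and only if \eqref{eq:B} holds.
\end{theorem}

Thus Theorem \ref{thm:Bohr} covers every potential for which the hypotheses
above imply Bohr's formula. A particular Laplacian may still obey the formula
when \eqref{eq:B} fails, as happens for logarithmic potentials on
$\mathbb{R}^d$ \cite{BDY}. Such a result needs more information about the
gluing than \eqref{eq:gluing} provides.

\subsection{Application of the main results}

\begin{example}[Harmonic oscillator on the infinite Sierpinski gasket]
Consider the potentials of Fan, Khandker, and Strichartz \cite{FKS}, which
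solve $\Delta V=1$. According to \cite[Example 2.17]{CMT} they satisfy
$F^\vee(2\lambda)=O(F^\wedge(\lambda))$. This bound makes $F$ doubling, because
$F^\wedge\le F\le F^\vee$. Hence Bohr's formula holds for these potentials
whenever Assumption \ref{ass:V} does, which is the conclusion drawn in
\cite{CMT}.
\end{example}

Section \ref{sec:proof} proves Theorems \ref{thm:Bohr} and \ref{thm:dim}, and
nothing after it is needed for them. Section \ref{sec:growth} proves Theorem
\ref{thm:nec}. Section \ref{sec:examples} tests \eqref{eq:B} on concrete
potentials and proves Theorem \ref{thm:counter}.

\section{Bohr's formula by double counting}\label{sec:proof}

\subsection{Dirichlet--Neumann bracketing}

The only result we quote is the following consequence of the min-max principle
\cite[Theorem XIII.2]{RS}. If $0\le A\le B$ are self-adjoint and $A$ has
discrete spectrum, then so does $B$, and $B$ has at most as many eigenvalues in
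$[0,\lambda]$ as $A$.

\begin{lemma}\label{lem:bracket}
Under Assumption \ref{ass:sa}, the spectrum of $-\Delta+V$ is discrete, and
\begin{equation}\label{eq:bracket}
N^\wedge(\lambda)\le N(\lambda)\le N^\vee(\lambda),\qquad\text{where}\quad
N^\bb(\lambda):=\sum_jF^\bb(\lambda-\lambda_j^\bb).
\end{equation}
\end{lemma}

\begin{proof}
We have $-\Delta^\vee+V^\vee\le-\Delta+V\le-\Delta^\wedge+V^\wedge$. The
operator $-\Delta^\bb+V^\bb$ is a direct sum over the cells, with eigenvalues
$\lambda_j^\bb+v_\alpha^\bb$. For fixed $j$, exactly
$F^\bb(\lambda-\lambda_j^\bb)$ of these are at most $\lambda$. So its counting
function is $N^\bb$, which is finite, and the min-max principle applies.
\end{proof}

\subsection{Proofs of the asymptotic formulas}

\begin{proof}[Proof of Theorem \ref{thm:Bohr}]
Measure the set of pairs $\{(j,x):\lambda_j^\bb+V(x)\le\lambda\}$ in two ways:
\begin{equation}\label{eq:double}
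S^\bb(\lambda):=\sum_jF(\lambda-\lambda_j^\bb)
=\int_{K_\infty}n^\bb(\lambda-V(x))\,\mu_\infty(dx).
\end{equation}
We compare the sum with $N^\bb$ and the integral with $g$.

Fix $\varepsilon\in(0,1)$. There is a constant $C$ such that, for all real $s$
and both values of $\bb$,
\begin{align}
|F^\bb(s)-F(s)|&\le\varepsilon F(s)+C\,\mathbf{1}_{\{s\ge0\}},\label{eq:F}\\
|n^\bb(s)-W(s)|&\le\varepsilon W(s)+C\,\mathbf{1}_{\{s\ge0\}}.\label{eq:n}
\end{align}
Indeed, for large $s$ the first terms on the right suffice, by Assumptions
\ref{ass:V} and \ref{ass:Weyl}. The left-hand sides are bounded on bounded
intervals, and they vanish for $s<0$.

Sum \eqref{eq:F} over $s=\lambda-\lambda_j^\bb$, and integrate \eqref{eq:n}
over $s=\lambda-V(x)$. With all functions evaluated at $\lambda$, the result is
\[
|N^\bb-S^\bb|\le\varepsilon S^\bb+Cn^\bb,\qquad
|S^\bb-g|\le\varepsilon g+CF.
\]
In particular $S^\bb\le2g+CF$, and therefore
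\begin{equation}\label{eq:main}
|N^\bb-g|\le3\varepsilon g+2CF+Cn^\bb.
\end{equation}

Next, restricting the integral that defines $g$ to $\{V\le\lambda-L\}$ gives
\begin{equation}\label{eq:lower}
g(\lambda)\ge(\inf G)\,L^{d_s/2}F(\lambda-L)\qquad(L>0).
\end{equation}
Take $L=\lambda/2$. Since $F(\lambda/2)\to\infty$, we get
$n^\bb(\lambda)=O(\lambda^{d_s/2})=o(g(\lambda))$. So \eqref{eq:main} and
\eqref{eq:bracket} give $|N-g|\le4\varepsilon g+2CF$ for large $\lambda$. As
$\varepsilon$ is arbitrary, this proves \eqref{eq:error}, and under
\eqref{eq:B} it proves $N/g\to1$. Finally, if $F$ is doubling, the same choice
of $L$ gives $F(\lambda)=O(F(\lambda/2))=O(\lambda^{-d_s/2}g(\lambda))$, so
\eqref{eq:B} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Keep only the terms with $\lambda_j^\wedge\le\lambda/2$ in $N^\wedge$, and
bound each nonzero term of $N^\vee$ by $F^\vee(\lambda)$. Then
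\eqref{eq:bracket} gives
\[
n^\wedge(\lambda/2)\,F^\wedge(\lambda/2)\le N(\lambda)\le
n^\vee(\lambda)\,F^\vee(\lambda).
\]
Since $F^\wedge(\lambda/2)\le F(\lambda)\le F^\vee(\lambda)
=O(F^\wedge(\lambda/2))$, both bounds are $\asymp\lambda^{d_s/2}F(\lambda)$.
\end{proof}

\begin{remark}
Neither periodicity of $G$ nor monotonicity of $W$ was used. This answers the
question in \cite[Remark 2.16(iii)]{CMT} of whether periodicity can be
relaxed.
\end{remark}

\begin{remark}
The two constant terms in \eqref{eq:F} and \eqref{eq:n} correspond to two gaps
in \cite{CMT}. The proof of Proposition 4.2 there takes
$\sup_{s\le\lambda}(F^\vee(s)/F^\wedge(s)-1)$ to be $o(1)$, although this
quantity is nondecreasing in $\lambda$. That gap is harmless, since it costs
only the term $Cn^\bb$. The proof of Theorem 3.6 there takes the sum of the
remainders of the cells to be negligible. But a cell on which $\lambda-V$ is
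bounded does not obey Weyl's law, and such cells produce the term $CF$.
\end{remark}

\section{Connection between Bohr's formula and the growth of the potential}
\label{sec:growth}

We first show that \eqref{eq:B} is a condition on a thin layer near the edge of
the allowed region.

\begin{lemma}\label{lem:layer}
If $F(\lambda)-F(\lambda-\delta)=o(g(\lambda))$ for some $\delta>0$, then
\eqref{eq:B} holds.
\end{lemma}

\begin{proof}
For $s\ge0$ we have $g(\lambda-s)\le(\sup G/\inf G)\,g(\lambda)$. Telescoping
therefore gives $F(\lambda)-F(\lambda-k\delta)=o(g(\lambda))$ for each fixed
integer $k\ge1$. By \eqref{eq:lower} with $L=k\delta$,
\[
\limsup_{\lambda\to\infty}\frac{F(\lambda)}{g(\lambda)}
\le\frac{1}{(\inf G)(k\delta)^{d_s/2}}.
\]
Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Sufficiency is Theorem \ref{thm:Bohr}. Conversely, suppose that Bohr's formula
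holds for $\Delta=\Delta^\wedge$ and for $\Delta=\Delta^\vee$, both of which
satisfy \eqref{eq:gluing}. Let $\widetilde N^\bb$ be the counting function of
$-\Delta^\bb+V$. As in Lemma \ref{lem:bracket},
\[
\sum_jF^\wedge(\lambda-\lambda_j^\bb)\le\widetilde N^\bb(\lambda)
\le\sum_jF^\vee(\lambda-\lambda_j^\bb).
\]
Hence \eqref{eq:F} gives
$|\widetilde N^\bb-S^\bb|\le\varepsilon S^\bb+Cn^\bb$. Here $\varepsilon$ is
arbitrary, $n^\bb=o(g)$, and $\widetilde N^\bb\sim g$. It follows that
$S^\bb\sim g$ for both values of $\bb$, so that
\[
\sum_j\bigl[F(\lambda-\lambda_j^\vee)-F(\lambda-\lambda_j^\wedge)\bigr]
=S^\vee(\lambda)-S^\wedge(\lambda)=o(g(\lambda)).
\]
Every term is nonnegative, because $\lambda_j^\vee\le\lambda_j^\wedge$. The
first term is $F(\lambda)-F(\lambda-\lambda_1^\wedge)$, and Lemma
\ref{lem:layer} applies with $\delta=\lambda_1^\wedge$.
\end{proof}

\section{Examples}\label{sec:examples}

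\subsection{Power and logarithmic potentials}

Let $\rho(x)$ be the distance from $x$ to a fixed origin, and suppose that
$\mu_\infty\{\rho\le r\}\asymp r^{d_h}$ with $d_h>0$.

If $V$ is comparable to $\rho^\beta$ at infinity, with $\beta>0$, then
$F(\lambda)\asymp\lambda^{d_h/\beta}$ is doubling and \eqref{eq:B} holds. All
the applications of Bohr's formula in \cite[\S6]{CMT} are of this kind, so the
additional condition costs nothing there.

Condition \eqref{eq:B} is strictly weaker than doubling. Let
$V=(\log(1+\rho))^p$ with $p>0$, so that
$F(\lambda)\asymp\exp(d_h\lambda^{1/p})$. If $p>1$, then
$\liminf_{\lambda\to\infty}F(\lambda-L)/F(\lambda)$ has a positive lower bound
independent of $L$. Letting $L\to\infty$ in \eqref{eq:lower} gives
\eqref{eq:B}. If $p\le1$, then $F(\lambda-i)\le Ce^{-d_hi}F(\lambda)$ for all
$i\ge0$ and all large $\lambda$. In that case
\[
g(\lambda)\le(\sup G)\sum_{i=0}^\infty(i+1)^{d_s/2}F(\lambda-i)=O(F(\lambda)),
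\]
and \eqref{eq:B} fails. The threshold $p=1$ is the one found on the cylinder in
\cite{BDY}.

\subsection{A counterexample on the half-line and on the infinite gasket}

Let $K=[0,1]$ and $m=2$, or let $K$ be the Sierpinski gasket and $m=3$.
Assumption \ref{ass:Weyl} holds with $d_s=1$ and $G=1/\pi$ in the first case.
In the second it holds with $d_s=2\log3/\log5$ and a periodic c\`adl\`ag $G$,
by \cite[Theorem 2.4]{KL}.

The space $K_\infty$ is an increasing union of sets $A_r$, $r\ge0$, where $A_r$
is a translate of $2^rK$ and consists of $m^r$ cells. On the half-line,
$A_r=[0,2^r]$. For $k\le r$, the set $A_r$ splits into $m^{r-k}$ translates of
$2^kK$, which we call \emph{$k$-blocks}. At most $m$ cells outside $A_r$ touch
$A_r$.

The energy of a continuous function on $K_\infty$ is the sum of its energies on
the cells, so \eqref{eq:gluing} holds. On a block, the Neumann Laplacian has
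compact resolvent and only constants have zero energy; see \cite{Kig} for the
gasket.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We shall choose integers $1=r_1<r_2<\cdots$ inductively. Put $B_k:=A_{r_k}$.
Since $r_k\ge k$, the cells of $B_{k+1}$ that are not in $B_k$ form
\[
M_k:=m^{-k}\,(m^{r_{k+1}}-m^{r_k})
\]
$k$-blocks. In each of these blocks mark one cell, always in the same position.
Set $V=0$ on $B_1$. On $B_{k+1}\setminus B_k$, set $V=k+1$ on the interiors
$K_\alpha\setminus\partial K_\alpha$ of the marked cells, and $V=k$ elsewhere.
Then $V$ is locally bounded and tends to $+\infty$ at infinity.

Let $k\le\lambda<k+1$. Outside $B_{k+1}$ we have $V\ge k+1$. Inside $B_{k+1}$
we have $V\le k$, except in the interiors of $M_k$ cells. Hence
\[
(1-m^{-k})\,m^{r_{k+1}}\le m^{r_{k+1}}-M_k\le F^\wedge(\lambda)
\le F^\vee(\lambda)\le m^{r_{k+1}}+m.
\]
So Assumptions \ref{ass:sa} and \ref{ass:V} hold for any choice of the $r_k$.

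On a $k$-block, consider the Neumann Laplacian plus the indicator function of
the marked cell. This operator has compact resolvent. Its kernel is trivial,
since an element of the kernel is constant and vanishes on the marked cell.
Choose $\delta_k\in(0,1)$ smaller than its lowest eigenvalue, and put
$E_k:=k+\delta_k$. The number $\delta_k$ depends on $k$ alone.

Now cut $K_\infty$, with Neumann conditions, into $B_k$, the $M_k$ blocks, and
the remaining part outside $B_{k+1}$. This can only increase the counting
function. The blocks have no spectrum in $[0,E_k]$, by the choice of
$\delta_k$. Neither has the remaining part, where $V\ge k+1$ almost everywhere.
Therefore $N(E_k)\le P_k$, where $P_k<\infty$ is the number of eigenvalues in
$[0,k+1]$ of the Neumann Laplacian on $B_k$.

On the other hand, $V=k$ almost everywhere on the $(m^k-1)M_k$ unmarked cells
of the blocks, so
\[
g(E_k)\ge(m^k-1)\,M_k\,W(\delta_k).
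\]
Neither $P_k$ nor $W(\delta_k)>0$ depends on $r_{k+1}$. We may thus choose
$r_{k+1}$ so large that the right-hand side is at least $kP_k$. Then
$N(E_k)/g(E_k)\le1/k$ for every $k$.
\end{proof}

\end{document}
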